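\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Competition between deactivation and Bose-stimulated dissociation in a condensate swept through a narrow Feshbach resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bose-Einstein condensate swept through a Feshbach resonance loses atoms by collisional deactivation of the resonant molecules and by their dissociation into excited pairs. The two mechanisms were found numerically to be nonadditive [V. A. Yurovsky, A. Ben-Reuven, P. S. Julienne, and C. J. Williams, Phys. Rev. A {\bf 62}, 043605 (2000)]. Their combined effect is treated here analytically, at arbitrary depletion and with Bose stimulation included. When both decays are slow compared with the crossing, the Hartree-Fock-Bogoliubov equations with deactivation are proved to reduce to a known lossless jump followed by three kinetic equations. These yield explicit upper and lower bounds on the surviving density. It is shown that dissociation always reduces the loss caused by deactivation, and that the usual description by a decay width always overestimates the loss. Deactivation lowers the survival by a factor that is bounded independently of the density. This factor tends to unity for dense condensates, whereas a decay width makes it tend to zero. For weak depletion the same loss law is obtained at any resonance width.
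\end{abstract}
\maketitle

\section{Introduction}

A Bose-Einstein condensate (BEC) carried through a Feshbach resonance by a magnetic field ramp can lose most of its atoms. The effect was first seen in Na \cite{Inouye,Stenger}, and it limits the use of such ramps for tuning interactions and for making molecules. The loss begins when two condensate atoms form a resonant molecule A$_2(m)$. Its final size depends on how this molecule decays.

One possibility is an inelastic collision with an atom or with another molecule \cite{Timmermans,YBJW},
\begin{align}
{\rm A}_2(m)+{\rm A}&\to{\rm A}_2(d)+{\rm A},\label{Ram}\\
{\rm A}_2(m)+{\rm A}_2(m)&\to{\rm A}_2(d)+{\rm A}_2(u),\label{Rmm}
\end{align}
whose products leave the trap. The other possibility opens when the ramp lifts the molecule above the atomic threshold. It is dissociation into a pair of excited atoms \cite{AV,Mies},
\begin{equation}
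{\rm A}_2(m)\to{\rm A}({\rm hot})+{\rm A}({\rm hot}).\label{Rdis}
\end{equation}
Reaction (\ref{Ram}) can cost the condensate a third atom, while reaction (\ref{Rdis}) cannot.

Yurovsky, Ben-Reuven, Julienne, and Williams \cite{YBJW} considered fast deactivation acting alone. For an initial density $n_0$ they obtained
\begin{equation}
n(\infty)=\frac{n_0}{1+sn_0},\qquad s=\frac{6\pi g^2}{|\beta|},\label{old}
\end{equation}
where $g$ is the atom-molecule coupling, $\beta$ is the rate of change of the detuning, and $\hbar=1$. They described reaction (\ref{Rdis}) by a decay width and studied the two mechanisms together numerically. In their examples, opening the second loss channel made the loss smaller.

Much has since been learned about the problem without deactivation. The dissociation spectrum of independent molecules is known \cite{Mukaiyama,Goral}, and the condensate loss has been found numerically to be insensitive to the treatment of the continuum \cite{KGG}. Dissociation of a molecular condensate is Bose stimulated \cite{YBJ,Kayali}. Haque and Stoof \cite{Haque} listed the inclusion of this effect in their theory of sweeps as an open problem. The slow-sweep limit of the two-mode problem was solved in Refs.\ \cite{Altland,Itin}. Malla, Chernyak, Sun, and Sinitsyn \cite{Malla}, building on Ref.\ \cite{Sun}, then solved the lossless quantum problem exactly, for one molecular mode and any number of pair states.

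That solution relies on integrability and does not cover reactions (\ref{Ram}) and (\ref{Rmm}). Equations that contain both deactivation and Bose stimulation were derived by Yurovsky and Ben-Reuven \cite{YB,Review}. Their numerical solutions showed that stimulated dissociation can suppress the deactivation loss. To our knowledge, no analytical loss law with both mechanisms has been established at finite depletion.

The present work derives such a law from the equations of Refs.\ \cite{YB,Review}. It applies when a molecule lives much longer than the crossing lasts. Neither the depletion nor the ratio of the two decay rates is restricted. The equations are set up in Sec.\ \ref{SecModel}, and their reduction to kinetic equations is proved in Sec.\ \ref{SecElim}. The consequences for the surviving condensate are derived in Sec.\ \ref{SecSurv}. Section \ref{SecDisc} applies them to Na and states their limitations.

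\section{The combined model}\label{SecModel}

\subsection{Equations of motion}

Consider a homogeneous gas with atomic and molecular mean fields $\varphi_0$ and $\varphi_m$, and densities $n=|\varphi_0|^2$ and $n_m=|\varphi_m|^2$. Excited atoms with momenta $\pm{\bf k}$ and pair energy $E=k^2/m$ are described by their occupation $f$ and their anomalous average $c$. The equations of Refs.\ \cite{YB,Review}, written for these averages, are
\begin{subequations}\label{HFB}
\begin{align}
i\dot\varphi_0&=2g\varphi_0^*\varphi_m-i\gamma n_m\varphi_0,\\
i\dot\varphi_m&=\beta t\varphi_m+g\varphi_0^2+g\int Dc\,dE\nonumber\\
&\quad-i[\gamma(n+n_h)+\gamma_mn_m]\varphi_m,\\
i\dot c&=Ec+2g(1+2f)\varphi_m-2i\gamma n_mc,\\
\dot f&=-4g\,{\rm Im}(\varphi_m^*c)-2\gamma n_mf .
\end{align}
\end{subequations}
Here $D(E)=m^{3/2}\sqrt E/(4\pi^2)$ is the density of states, and $n_h=\int Df\,dE$ is the density of excited atoms. The parameters $\gamma$ and $\gamma_m$ describe reactions (\ref{Ram}) and (\ref{Rmm}). For $\gamma=\gamma_m=0$ these are the Hartree-Fock-Bogoliubov equations \cite{Holland} without elastic collisions.

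The detuning changes at the rate $\beta=\mu\dot B>0$, where $\mu$ is the difference of magnetic moments and $\dot B$ is the ramp speed. The coupling is $g^2=2\pi|a_a|\mu\Delta/m$, where $a_a$ is the background scattering length and $\Delta$ is the resonance width.

The combined model of Ref.\ \cite{YBJW} omits $c$, $f$, and $n_h$. Instead, it adds to the molecular damping at $t>0$ the width $\Gamma_{\rm cr}(\beta t)$, where
\begin{equation}
\Gamma_{\rm cr}(E)=2\pi g^2D(E)=|a_a|\mu\Delta\sqrt{mE}.
\end{equation}
We shall call this the ``width model.''

\subsection{Time scales and reduced variables}

The crossing lasts a time of order $\beta^{-1/2}$. An isolated molecule survives dissociation with the probability $\exp[-(t/t_e)^{3/2}]$, where
\begin{equation}
t_e=\left(\frac{3}{4|a_a|\mu\Delta\sqrt{m\beta}}\right)^{2/3}.
\end{equation}
The problem has four dimensionless parameters,
\begin{equation}
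\begin{gathered}
x=\frac{4\pi g^2n_0}{\beta}=\frac23sn_0,\qquad \eta=\frac1{\sqrt\beta\,t_e},\\
\alpha=\frac{\beta\gamma t_e}{4\pi g^2},\qquad \alpha_m=\frac{\beta\gamma_mt_e}{4\pi g^2}.
\end{gathered}
\end{equation}
Only $x$ depends on the density. By the {\it narrow-resonance limit} we mean $\eta\to0$ at fixed $x$, $\alpha$, and $\alpha_m$. Since $\gamma n_0t_e=\alpha x$, the two decays remain comparable in this limit.

From now on $t$ is measured in units of $\beta^{-1/2}$, and $\tau=\eta t$ is the time in units of $t_e$. Let $\epsilon=E/\sqrt\beta$, $b=2g\varphi_m/\sqrt\beta$, $u=2g^2\varphi_0^2/\beta$, and $j=f+\frac12$. Equations (\ref{HFB}) become
\begin{subequations}\label{red}
\begin{align}
i\dot u&=2|u|b-2i\Gamma_au,\\
i\dot b&=tb+u+\int\rho c\,d\epsilon-i\Gamma_mb,\label{eqb}\\
i\dot c&=\epsilon c+2jb-2i\Gamma_ac,\label{eqc}\\
\dot f&=-2\,{\rm Im}(b^*c)-2\Gamma_af,\label{eqf}
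\end{align}
\end{subequations}
with
\begin{equation}
\rho(\epsilon)=\frac{\eta}{2\pi}w(\eta\epsilon),\qquad w(\tau)=\tfrac32\sqrt\tau\quad(\tau>0).\label{w}
\end{equation}
The reduced densities
\begin{equation}
p=2\pi|u|,\quad y=2\pi|b|^2,\quad h=2\pi\int\rho f\,d\epsilon
\end{equation}
are $n$, $2n_m$, and $n_h$ multiplied by $x/n_0$. The damping rates are
\begin{equation}
2\Gamma_a=\eta\alpha y,\quad 2\Gamma_m=\eta\lambda,\quad \lambda=2\alpha(p+h)+\alpha_my .
\end{equation}

The ramp runs from $\tau=-\tau_0$ to $\tau=\tau_1$, with fixed $\tau_0,\tau_1>0$. Initially $p=x$ and $b=c=f=0$.

We use two cutoffs. First, $w$ may be any bounded nonnegative function with compact support. For the three-dimensional gas it is the function (\ref{w}), cut off beyond $\tau_1$. Second, $\rho$ is set to zero for $|\epsilon|<\epsilon_0$, where $\epsilon_0>0$ is fixed and arbitrary. This gap plays the role of the trap level spacing. The limit will depend on neither cutoff. A downward ramp is also covered: the substitution $(b,u,c)\to(-b^*,u^*,c^*)$ turns it into an upward one, with $w(\tau)$ replaced by $w(-\tau)$.

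Two exact properties will be needed. The quantity $W=f(1+f)-|c|^2$ obeys $\dot W=-4\Gamma_aW+2\Gamma_af$. The conditions $f\ge0$ and $W\ge0$ are therefore preserved, and so $|c|\le j$. The atom balance reads
\begin{equation}
\frac{d}{d\tau}(p+y+h)=-[3\alpha(p+h)+\alpha_my]\,y,\label{bal}
\end{equation}
and so $p+y+h\le x$. Thus $b$ and $u$ are bounded, and $\Gamma_a$, $\Gamma_m$, and $\rho$ are $O(\eta)$.

Below, $C$ and the constants implied by $O(\cdot)$ may depend on the fixed parameters. They do not depend on $\eta$, $t$, $\epsilon$, or the auxiliary time $T\ge1$.

\section{Elimination of the fast motion}\label{SecElim}

The molecular level crosses the state $\epsilon$ at $t=\epsilon$. It is natural to treat the crossings as independent, but this needs justification. The pair states are coupled to each other through the molecular field for a time of order $1/\eta$. Their total amplitude $\int\rho|c|\,d\epsilon$ is of order unity, so estimates based on absolute values do not suffice.

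\subsection{States far from their crossing}\label{SecFar}

Let us count the condensate as one more state, with $\epsilon=0$, $c=u$, $f=j=|u|$, and unit weight. Equations (\ref{eqc}) and (\ref{eqf}) then hold for all states. The source in Eq.\ (\ref{eqb}) is $\int c\,d\bar\rho$, where $d\bar\rho=[\delta(\epsilon)+\rho]\,d\epsilon$. Equation (\ref{bal}) gives $\int j\,d\bar\rho\le C$.

For two states $\epsilon$ and $\epsilon'$, define $Q=jj'-{\rm Re}(cc'^*)$, so that $0\le Q\le2jj'$. Direct differentiation gives
\begin{align}
\dot Q&=-(\epsilon-\epsilon')\,{\rm Im}(cc'^*)+O(\eta jj'),\label{Qdot}\\
\frac d{dt}{\rm Re}(b^*c)&=(\epsilon-t)\,{\rm Im}(b^*c)\nonumber\\
&\quad-\int{\rm Im}(cc'^*)\,d\bar\rho'+O(\eta j),\label{bcdot}
\end{align}
where the remainders come from the damping. The integral in Eq.\ (\ref{bcdot}) can be almost cancelled by forming
\begin{equation}
R={\rm Re}(b^*c)-\int_{|\epsilon-\epsilon'|\ge\epsilon_0}\frac{Q}{\epsilon-\epsilon'}\,d\bar\rho' ,
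\end{equation}
which obeys $|R|\le Cj$. This is a truncated form of the interaction part of a Gaudin integral of motion \cite{Gaudin,Yuzbashyan}. Following such integrals under weak loss is a familiar idea for time-independent systems \cite{Lange}.

Only the states with $|\epsilon-\epsilon'|<\epsilon_0$ escape the cancellation. For a pair state these are other pair states, of total weight $O(\eta)$. For the condensate the only such state is the condensate itself, which contributes nothing. Let $K\ge\frac12$ be the largest value of $j$ reached so far by any pair state. Equations (\ref{eqf}), (\ref{Qdot}), and (\ref{bcdot}) give
\begin{equation}
\dot R=\tfrac12(t-\epsilon)(\dot f+2\Gamma_af)+O(\eta Kj).
\end{equation}
Divide by $t-\epsilon$ and integrate by parts over an interval $[t_1,t_2]$ on which $|t-\epsilon|\ge T$. Since also $|t-\epsilon|\le C/\eta$, the result is
\begin{multline}
\Bigl|f(t_2)-f(t_1)+2\int_{t_1}^{t_2}\Gamma_af\,dt\Bigr|\\
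\le C\Bigl(\frac1T+K\eta\ln\frac1\eta\Bigr)\max_{[t_1,t_2]}j .\label{far}
\end{multline}

This inequality also bounds $K$. Choose $T_0\ge1$ with $C/T_0\le\frac14$, and set $K_0=2\exp(4T_0\sqrt{x/2\pi})$. Take $\eta$ so small that $2CK_0\eta\ln(1/\eta)\le\frac14$.

As long as $K\le2K_0$, Eq.\ (\ref{far}) shows that $j$ can at most double on each of the intervals $t\le\epsilon-T_0$ and $t\ge\epsilon+T_0$. Between them, $dj/dt\le2|b|j$ allows growth by at most the factor $K_0/2$. Since $j$ starts at $\frac12$, it follows that $K\le K_0$. By continuity, $K\le K_0$ during the whole ramp.

We shall write $r$ for any remainder satisfying
\begin{equation}
\limsup_{\eta\to0}\ \sup|r|\le CT^{-1/2}
\end{equation}
for every fixed $T$. The supremum is over the times and states concerned. The right-hand side of Eq.\ (\ref{far}) is such a remainder. In particular, the condensate obeys
\begin{equation}
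p(t_2)=p(t_1)-\alpha\int_{\eta t_1}^{\eta t_2}yp\,d\tau+r,\label{pint}
\end{equation}
whenever both times are below $-T$ or both are above $T$.

\subsection{Crossing of an excited pair state}\label{SecPair}

The amplitude $A=be^{it^2/2}$ obeys
\begin{equation}
i\dot A=\int ce^{it^2/2}\,d\bar\rho-i\Gamma_mA .\label{Adot}
\end{equation}
Consider a window $|t-t_c|\le T$. Since $j$ is bounded, Eq.\ (\ref{eqc}) gives
\begin{equation}
\frac d{dt}\bigl(ce^{it^2/2}\bigr)=i(t-\epsilon)\,ce^{it^2/2}+O(1).
\end{equation}
Integrate $ce^{it^2/2}$ over any part of the window. For $|\epsilon-t_c|\ge2T$, integration by parts bounds the result by $CT/|\epsilon-t_c|$. For the remaining states it is bounded by $CT$. Hence the pair states and the damping change $A$ within the window by at most
\begin{equation}
C\eta T\,[T+\ln(1/\eta)].\label{Aslow}
\end{equation}
For $|t_c|\ge2T$, the condensate adds at most $CT/|t_c|$.

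Now take a pair state with $|\epsilon|\ge\eta^{-1/2}$ whose window, centered at $t_c=\epsilon$, lies inside the ramp. In this window $A(t)-A(\epsilon)\to0$ as $\eta\to0$, uniformly in $\epsilon$. Up to terms that vanish in this limit, $\tilde c=ce^{it^2/2}$ and $j$ obey the linear system
\begin{equation}
i\frac{d\tilde c}{dt}=(\epsilon-t)\tilde c+2jA,\qquad \frac{dj}{dt}=-2\,{\rm Im}(A^*\tilde c),\label{lin}
\end{equation}
with the constant $A=A(\epsilon)$. This is the parametric curve crossing solved in Refs.\ \cite{YBJ,Kayali}. The solution that is the vacuum ($f=\tilde c=0$) at $t=-\infty$ ends with
\begin{equation}
f(+\infty)=e^{2\pi|A|^2}-1 .
\end{equation}

The argument of Sec.\ \ref{SecFar} applies to Eqs.\ (\ref{lin}) with $R={\rm Re}(A^*\tilde c)$, and it has two consequences. First, the value of $f$ in the vacuum solution at $t=\epsilon\pm T$ is within $O(1/T)$ of its limits. Second, any solution with $j\ge|\tilde c|$ grows by at most a bounded factor. Such solutions span the solution space, so the propagator of Eqs.\ (\ref{lin}) is bounded independently of $T$.

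By Eq.\ (\ref{far}), the actual solution enters the window with $f=O(1/T)+o(1)$. Since $|c|^2\le f(1+f)$, it differs there from the vacuum solution by $r$. It therefore leaves the window with
\begin{equation}
f(\epsilon+T)=e^{y}-1+r,\label{gain}
\end{equation}
where $y$ is taken at $t=\epsilon$.

We now combine Eq.\ (\ref{gain}) with Eq.\ (\ref{far}) before and after the window, and integrate with the weight $2\pi\rho\,d\epsilon$. States that have not been crossed need only Eq.\ (\ref{far}). The states left out are those with $|\epsilon|<\eta^{-1/2}$ and those within $T$ of the starting or the current time. Their weight is $O(\eta^{1/2}+\eta T)$ and their $f$ is bounded. Thus, throughout the ramp,
\begin{equation}
h(\tau)=\int_{-\tau_0}^{\tau}\bigl[w\,(e^y-1)-\alpha yh\bigr]d\tau'+r .\label{hint}
\end{equation}

\subsection{Crossing of the condensate state}\label{SecCond}

Near $t=0$ the problem will reduce to the lossless equations
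\begin{equation}
i\dot b=tb+u,\qquad i\dot u=2|u|b .\label{two}
\end{equation}
We need the following property. Every solution with $p+y=x$ and $b(-\infty)=0$ has the limits
\begin{equation}
p(+\infty)=p_1=\ln(2-e^{-x}),\quad y(+\infty)=y_1=x-p_1.\label{jump}
\end{equation}
This formula is not new. It is the large-particle-number result of Ref.\ \cite{Malla}. Since it is needed here for the classical equations (\ref{two}), we verify it directly by the isomonodromy method \cite{FN}.

Write $u=\phi^2$, with $i\dot\phi=b\phi^*$. Note that $u$ never vanishes. For real $z$, consider the pair of equations
\begin{gather}
i\partial_t\psi=\tfrac12z\psi+b\psi^*,\qquad i\partial_z\psi=\tfrac12\omega\psi+V\psi^*,\label{Lax}\\
\omega=t-z+2|u|/z,\qquad V=-b-u/z .\nonumber
\end{gather}
They are compatible if $\partial_t\omega=1+4\,{\rm Im}(b^*V)$ and $\partial_tV=i(\omega b-zV)$. Both conditions follow from Eqs.\ (\ref{two}).

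As a real two-component system, the $z$ equation has a regular singular point at $z=0$. Its residue is nilpotent and annihilates $\phi$. It therefore has exactly one solution that is analytic at $z=0$ and equal to $\phi$ there. This solution also obeys the $t$ equation. Indeed, the difference between the two sides of that equation is an analytic solution of the $z$ equation that vanishes at $z=0$.

Wherever $\omega\ne0$, the $z$ equation implies
\begin{equation}
\partial_z|\psi|^2=-2\,{\rm Re}\Bigl[\frac{V^*}{\omega}\,\partial_z(\psi^2)\Bigr].\label{nonres}
\end{equation}
Integration by parts shows that the relative change of $|\psi|^2$ over an interval is small if the supremum and the total variation of $V/\omega$ are small. Since $V/\omega$ is a rational function of degree two, its variation is at most a fixed multiple of its supremum. It follows that
\begin{equation}
\nu=\lim_{z\to-\infty}2\pi|\psi|^2
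\end{equation}
exists. The same estimate for the $t$ equation, where the small ratio is $b/z$, shows that $\nu$ does not depend on $t$.

We evaluate $\nu$ as $t\to\pm\infty$, along sequences on which $|u|$ converges. Put $z=-2\sigma/|t|$ and $\psi=\phi\,(\xi_1+i\xi_2)$. On any bounded interval $0\le\sigma\le\sigma_0$, the $z$ equation tends to
\begin{equation}
\frac{d^2\xi_2}{d\sigma^2}+\Bigl(1\mp\frac{2|u|}{\sigma}\Bigr)\xi_2=0,\qquad \xi_1=\pm\frac{d\xi_2}{d\sigma},
\end{equation}
with $\xi_1(0)=1$ and $\xi_2(0)=0$. This is the $s$-wave Coulomb equation with the parameter $k=\pm|u|$. Its regular solution of unit amplitude at infinity has the initial slope $[2\pi k/(e^{2\pi k}-1)]^{1/2}$ \cite{DLMF}. Hence
\begin{equation}
2\pi|\psi|^2\to\pm(e^{\pm p}-1)\quad\text{as }\sigma_0\to\infty .\label{Coul}
\end{equation}

The range $\sigma>\sigma_0$ does not change this value. For $t\to+\infty$ and large $\sigma_0$, one has $\omega\ge t/2$ there, and $|V/\omega|\le2|b|/t+|u|/\sigma_0$.

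For $t\to-\infty$, first exclude the interval $|z-t|\le1$. Outside it, $|\omega|\ge|z-t|/2$ for large $|t|$, and $|V/\omega|\le C(|b|+1/|t|+1/\sigma_0)$. Inside it, $V\to0$ because $b\to0$, and $|\partial_z|\psi|^2|\le2|V||\psi|^2$.

The two evaluations of $\nu$ give $e^{p(+\infty)}-1=1-e^{-x}$, which is Eq.\ (\ref{jump}).

\subsection{Kinetic equations}\label{SecKin}

On each of the intervals $t\le-T$ and $t\ge T$, Eqs.\ (\ref{bal}), (\ref{pint}), and (\ref{hint}) are, up to remainders $r$, the integral form of
\begin{subequations}\label{kin}
\begin{align}
\frac{dy}{d\tau}&=-w\,(e^y-1)-[2\alpha(p+h)+\alpha_my]\,y,\label{kiny}\\
\frac{dh}{d\tau}&=w\,(e^y-1)-\alpha yh,\\
\frac{dp}{d\tau}&=-\alpha yp .\label{kinp}
\end{align}
\end{subequations}
The right-hand sides are Lipschitz functions of the bounded densities. By Gronwall's inequality, the actual densities differ by $r$ from the solution of Eqs.\ (\ref{kin}) with the same initial values.

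The initial point $(p,y,h)=(x,0,0)$ is stationary. The densities therefore stay within $r$ of it for $t\le-T$.

Next take any sequence $\eta\to0$. On bounded intervals of $t$, the functions $b$ and $u$ and their derivatives are bounded. A subsequence therefore converges uniformly on all such intervals. By Eqs.\ (\ref{Adot}) and (\ref{Aslow}) with $t_c=0$, the limit solves Eqs.\ (\ref{two}). By the preceding paragraph it has $b(-\infty)=0$ and $p+y=x$, and Eq.\ (\ref{hint}) gives $h\to0$.

According to Eq.\ (\ref{jump}), the densities of this limit at $t=T$ tend to $(p_1,y_1,0)$ as $T\to\infty$. They provide the initial values for the interval $t\ge T$. Letting first $\eta\to0$ and then $T\to\infty$ gives the same result for every subsequence.

We have thus proved the following statement. {\it Fix any $x>0$ and $\alpha,\alpha_m\ge0$. As $\eta\to0$, the densities $(p,y,h)$ of Eqs.\ (\ref{red}) tend to $(x,0,0)$ for $\tau<0$. For $0<\tau\le\tau_1$ they tend to the solution of Eqs.\ (\ref{kin}) that starts from $(p_1,y_1,0)$ at $\tau=0$. The convergence is uniform on closed intervals that exclude $\tau=0$.}

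For a downward ramp, $w=0$ at $\tau>0$, and no excited atoms are produced in this limit.

For the width model, the same proof applies with no pair states. The extra width is $O(\eta)$ and only adds the term $-wy$ to Eq.\ (\ref{bal}). The limit consists of the same jump, Eq.\ (\ref{kinp}), and
\begin{equation}
\frac{dy}{d\tau}=-wy-(2\alpha p+\alpha_my)\,y .\label{width}
\end{equation}
Equations (\ref{kiny}) and (\ref{width}) differ in two ways. Dissociation is stimulated by the factor $(e^y-1)/y$, and the excited atoms take part in deactivation.

\section{The surviving condensate}\label{SecSurv}

We now consider an upward ramp with $w=\frac32\sqrt\tau$ and let $\tau_1\to\infty$ in Eqs.\ (\ref{kin}). Integration of Eq.\ (\ref{kinp}) gives
\begin{equation}
n(\infty)=n_0\,\frac{\ln(2-e^{-x})}{x}\,e^{-\alpha Y},\quad Y=\int_0^\infty y\,d\tau .\label{law}
\end{equation}
The factor $e^{-\alpha Y}$ contains the whole effect of deactivation. We write $n_1=n_0p_1/x$ for the survival without it.

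\subsection{Explicit bounds}

The variable $v=1-e^{-y}$ obeys
\begin{equation}
\frac{dv}{d\tau}=-\Bigl[w+\frac{\lambda y}{e^y-1}\Bigr]v,\quad v(0)=q=(1-e^{-x})^2 .\label{veq}
\end{equation}
If the second term in the brackets were a constant $\Lambda$, the integral $Y$ would equal
\begin{equation}
\Phi(\Lambda)=-\int_0^\infty\ln\bigl(1-qe^{-\tau^{3/2}-\Lambda\tau}\bigr)\,d\tau .
\end{equation}
That term is nonnegative, so $Y\le\Phi(0)$. Expansion of the logarithm gives
\begin{equation}
\Phi(0)=\Gamma(\tfrac53)\,{\rm Li}_{5/3}(q)<\Gamma(\tfrac53)\,\zeta(\tfrac53)<1.92,\label{Li}
\end{equation}
where ${\rm Li}$ is the polylogarithm.

Now use $y\le y_1$, $p+h\le x-y$, and $p\ge p_1e^{-\alpha\Phi(0)}$. They show that the second term in Eq.\ (\ref{veq}) lies between
\begin{align}
\Lambda_-&=2\alpha p_1e^{-\alpha\Phi(0)}\,\frac{y_1}{e^{y_1}-1},\\
\Lambda_+&=2\alpha x+y_1\max(\alpha_m-2\alpha,0).
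\end{align}
Consequently, for all $x$, $\alpha$, and $\alpha_m$,
\begin{equation}
n_1e^{-\alpha\Phi(\Lambda_-)}\le n(\infty)\le n_1e^{-\alpha\Phi(\Lambda_+)} .\label{bounds}
\end{equation}

The two exponents agree to leading order when deactivation is weak, $\alpha,\alpha_m\to0$. In that case
\begin{equation}
\ln\frac{n_1}{n(\infty)}\sim\alpha\,\Gamma(\tfrac53)\,{\rm Li}_{5/3}\bigl[(1-e^{-x})^2\bigr].
\end{equation}
In all cases $n(\infty)\ge n_1e^{-1.92\alpha}$, and this factor depends neither on the density nor on $\gamma_m$.

\subsection{Nonadditivity of the two mechanisms}

Let us compare three cases with the same $x$, $\alpha>0$, and $\alpha_m$: (a) deactivation alone, $w=0$; (b) the width model; and (c) Eqs.\ (\ref{kin}). In each case we use $X=\int_0^\tau y\,d\tau'$ as the independent variable. Then
\begin{equation}
\frac{dy}{dX}=-G-2\alpha p_1e^{-\alpha X}-\alpha_my,\qquad\frac{d\tau}{dX}=\frac1y,
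\end{equation}
where
\begin{equation}
G_a=0,\quad G_b=w,\quad G_c=w\,\frac{e^y-1}{y}+2\alpha h .
\end{equation}

Let $d=y_b-y_c$ at equal $X$. The derivative of $e^{\alpha_mX}d$ is $e^{\alpha_mX}(G_c-G_b)$. This is positive for small $X>0$, since $\tau_c/\tau_b\to1$ and $e^{y_1}-1>y_1$. As long as $d\ge0$, we have $\tau_c\ge\tau_b$, and hence $G_c>G_b$ because $w$ increases. Thus $e^{\alpha_mX}d$ is positive and increasing.

The total $Y_b$ is finite, since $y_b\le y_1e^{-\tau^{3/2}}$, and $y_b\to0$ as $X\to Y_b$. If $Y_c\ge Y_b$, the limit of $d$ there could not be positive. Hence $Y_c<Y_b$. The same argument with $G_b>G_a$ gives $Y_b<Y_a$, where $Y_a$ may be infinite. Therefore
\begin{equation}
n_a(\infty)<n_b(\infty)<n_c(\infty)<n_1 .\label{order}
\end{equation}

The first inequality proves, in the narrow-resonance limit, the effect seen numerically in Ref.\ \cite{YBJW}. It holds at every depletion and for all rates. The second shows that the width model always underestimates the survival.

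\subsection{Dense condensates}

Let $x\to\infty$ at fixed $\alpha>0$ and $\alpha_m$. Equation (\ref{veq}) gives a bound that does not depend on $x$,
\begin{equation}
y\le\bar y(\tau)=-\ln(1-e^{-\tau^{3/2}}).
\end{equation}
The interval $\tau<1/x$ therefore contributes $O(x^{-1}\ln x)$ to $Y$. At later times $y\le\bar y(1/x)=O(\ln x)$.

Equations (\ref{bal}) and (\ref{Li}) give $p+y+h\ge xe^{-1.92\kappa}$, where $\kappa=\max(3\alpha,\alpha_m)$. For $\tau>1/x$ and large $x$, the rate $\lambda$ thus exceeds a positive constant times $x$. Since $dy/d\tau\le-\lambda y$, this interval also contributes $O(x^{-1}\ln x)$. Hence
\begin{equation}
n(\infty)=\frac{3\ln2}{2s}\Bigl[1+O\Bigl(\frac{\ln x}{x}\Bigr)\Bigr].\label{dense}
\end{equation}
The leading term is independent of both deactivation rates. Stimulated dissociation removes almost all the molecules before they can collide. This accounts for the kind of suppression reported numerically in Ref.\ \cite{Review}.

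The width model predicts the opposite. For $\tau\le1$, Eq.\ (\ref{width}) gives $d(1/y)/d\tau\le k/y+\alpha_m$, with $k=\frac32+2\alpha\ln2$. Therefore
\begin{equation}
y\ge\frac{e^{-k}y_1}{1+\alpha_my_1\tau}.
\end{equation}
Since $y_1\to\infty$, the integral $Y_b$ diverges with $x$. Thus $n_b(\infty)/n_1\to0$, while $n_c(\infty)/n_1\to1$.

\subsection{Dilute condensates at any resonance width}\label{SecDilute}

Let $x\to0$ at fixed $\alpha x$ and $\alpha_mx$. Then $q\sim x^2$, and both $\Lambda_\pm$ tend to $\Lambda=2\alpha x=2\gamma n_0t_e$. The bounds (\ref{bounds}) give, to first order in $sn_0$,
\begin{gather}
n(\infty)=n_0\Bigl(1-\frac{2+P}{3}\,sn_0\Bigr),\label{dilute}\\
P=\Lambda\int_0^\infty e^{-\Lambda\tau-\tau^{3/2}}d\tau .
\end{gather}
Here $P$ is the probability that a molecule is deactivated before it dissociates. For $P\to1$, Eq.\ (\ref{dilute}) agrees with the expansion of Eq.\ (\ref{old}).

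Equation (\ref{dilute}) does not require small $\eta$. To see this, apply lowest-order perturbation theory in $x$ to Eqs.\ (\ref{red}), for an infinite ramp. At this order $u$ is constant, $j=\frac12$, $\Gamma_a=0$, and $2\Gamma_m=\eta\Lambda$. The resulting linear problem is of the Demkov-Osherov type with decay \cite{DO,AS}. The transform $\tilde b(\Omega)=\int be^{i\Omega t}dt$ obeys
\begin{equation}
\frac{d\tilde b}{d\Omega}=i(\Omega-\Sigma+i\Gamma_m)\tilde b-2\pi iu\,\delta(\Omega),
\end{equation}
where $\Sigma=\int\rho\,d\epsilon/(\Omega-\epsilon+i0)$ and ${\rm Im}\,\Sigma=-\pi\rho(\Omega)$.

The bounded solution vanishes for $\Omega<0$. For $\Omega>0$, with the cutoffs removed from its modulus,
\begin{equation}
|\tilde b|^2=x^2\exp[-\Lambda\eta\Omega-(\eta\Omega)^{3/2}].
\end{equation}
The molecules that decay by either channel account for the loss $\int(2\Gamma_m+2\pi\rho)|\tilde b|^2d\Omega=x^2$ in $p$. Parseval's identity gives $Y=x^2P/\Lambda$, so the third atoms account for $\alpha xY=x^2P/2$. The sum reproduces Eq.\ (\ref{dilute}) for any $\eta$ and any $\gamma n_0/\sqrt\beta$.

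\section{Results and Discussion}\label{SecDisc}

The loss law (\ref{law}) has been proved for narrow resonances at arbitrary depletion. It also agrees with two results that hold for any width. One is the first-order result of Sec.\ \ref{SecDilute}. The other is the lossless solution of Ref.\ \cite{Malla}, in which the excited pair states do not affect the survival $n_1$.

For Na we take the parameters of Ref.\ \cite{YBJW}: $a_a=3.4$~nm, $\mu=3.65\mu_B$, $\gamma=10^{-10}$~cm$^3$/s, and $n_0=10^{15}$~cm$^{-3}$. Consider the ramp speed for which $sn_0=1$.

For the 85.3~mT resonance ($\Delta=0.95\,\mu$T), these values give $t_e\approx16\,\mu$s, $\eta\approx0.11$, $\gamma n_0/\sqrt\beta\approx0.17$, and $\alpha\approx2.4$. Both decays are thus fairly slow compared with the crossing, and they compete strongly. Dissociation alone would leave $n_1/n_0\approx0.59$. For $\gamma_m\le2\gamma$, the bounds (\ref{bounds}) place $n(\infty)/n_0$ between $0.42$ and $0.51$.

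At fixed $sn_0$ and $n_0$, the parameter $\alpha$ is proportional to $1/\Delta$. This explains why the competition differs so much between resonances. For the 90.7~mT resonance ($\Delta=98\,\mu$T), $\alpha\approx0.024$, and Eq.\ (\ref{Li}) limits the effect of deactivation to less than 1\%. Here $\eta\approx1$, so this estimate is an extrapolation beyond the proved range. The present theory does not explain the excess loss measured at that resonance \cite{Stenger,YBJW}.

Some further limitations should be noted. The proof establishes convergence but gives no rate, so the error at $\eta\approx0.1$ is not quantified. The convergence is not claimed to be uniform in $x$, and Eq.\ (\ref{dense}) refers to taking $\eta\to0$ first. Equations (\ref{HFB}) themselves omit elastic collisions and noncondensate molecules. A trapped cloud would have to be treated by averaging over the local density. The regime in which both $\eta$ and $x$ are of order unity, with appreciable deactivation, remains open.

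\section{Conclusions}

The combined action of deactivation and dissociation in a Feshbach sweep has been reduced, for narrow resonances, to the kinetic equations (\ref{kin}). The reduction is proved at arbitrary depletion and includes Bose stimulation. The surviving density is given by Eq.\ (\ref{law}) and is enclosed by the explicit bounds (\ref{bounds}).

The nonadditivity found numerically in Ref.\ \cite{YBJW} becomes the set of strict inequalities (\ref{order}). These also show that a decay width overestimates the loss. In a dense condensate the difference is qualitative. The width model lets deactivation destroy almost all the remaining atoms, whereas stimulated dissociation leaves the density $3\ln2/(2s)$, whatever the collision rates.

\end{document}
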